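\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\reg}{\mathrm{Reg}}

\numberwithin{equation}{section}

\title[Free boundaries with varying singularities]{A short proof of partial regularity for\\ free boundaries with varying singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the partial regularity theorem of Ara\'ujo, Sobral, Teixeira and Urbano for the Alt--Phillips functional with a varying power $\gamma(x)\in(0,1)$. If the coefficients are H\"older continuous, in particular if they lie in $W^{1,q}$ with $q>n$, the free boundary is a $C^{1,\alpha}$ hypersurface outside a closed set of Hausdorff dimension at most $n-3$. Flatness is improved by a direct comparison with two polynomial barriers, which is justified by completing a square in the energy. The proof uses no viscosity solutions, no Harnack inequality and no monotonicity formula for varying coefficients.
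\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the free boundary of non-negative local minimizers of
\begin{equation}\label{J}
\J(v,\mathcal O)\coloneqq\int_{\mathcal O}\frac12|Dv|^2+\delta(x)\,(v_+)^{\gamma(x)}\,dx,
\end{equation}
where $\delta>0$, $0<\gamma\le1$ and $v_+\coloneqq\max\{v,0\}$. Wherever it is positive, a minimizer solves
\begin{equation}\label{EL}
\Delta u=\delta(x)\gamma(x)\,u^{\gamma(x)-1}.
\end{equation}
Its order of vanishing at a free boundary point $z$ is $2/(2-\gamma(z))$, so no single scaling fits the whole problem.

The case of constant coefficients goes back to Phillips \cite{P} and to Alt and Phillips \cite{AP}. They obtained the optimal regularity of minimizers, the differentiability of flat free boundaries and, for $\gamma<1$, the absence of singular points in the plane. The monotonicity formula of Weiss \cite{W} and the dimension reduction of Federer \cite{F1} turn the last fact into an estimate on the singular set. De Silva and Savin \cite{DSS} later reproved the flatness theorem by the linearization method of \cite{DS}, and Ma \cite{Ma} has recently given a short proof of the optimal regularity.

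Varying powers were introduced by Ara\'ujo, Sobral, Teixeira and Urbano. Their main result, \cite[Theorem 7.1]{ASTU}, states that if $\gamma,\delta\in W^{1,q}$ with $q>n$, then the free boundary is locally $C^{1,\alpha}$ outside a set of Hausdorff dimension at most $n-2$. Its proof uses gradient estimates, a monotonicity formula involving $D\gamma$ and $D\delta$, a viscosity formulation of the free boundary condition, a partial Harnack inequality, and the regularity theory of \cite{DSS} for a degenerate Neumann problem. Sobral \cite{So} then found an almost monotonicity formula that needs only Dini-type moduli of continuity, and stated the theorem under such hypotheses with the bound $n-3$. For the passage from flatness to regularity, he relies on \cite[Section 7]{ASTU}.

Our purpose is to prove the theorem without any of these tools. We assume that $\gamma,\delta\in C^{0,\mu}$, which includes the Sobolev case, and obtain $C^{1,\alpha}$ regularity for every $\alpha<\mu$, together with the bound $n-3$. Three observations make this possible.

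First, completing a square in the energy gives a comparison principle between $u$ and functions of the form $(\psi_+)^b$, with $\psi$ smooth. It is valid across the free boundary, so no free boundary condition has to be formulated. This is a calibration in the classical sense of Weierstrass. Calibrations were used in \cite{DSS2} and \cite{CEF} to show that minimizers are viscosity solutions; here the comparison is applied directly. The idea of taking for $b$ the extreme values of $2/(2-\gamma)$ comes from \cite{ASTU}.

Second, improvement of flatness needs no compactness near the free boundary. We linearize as in \cite{DS,DSS}, but we pass to the limit only on an open hemisphere, where interior estimates suffice. We then enclose the limit between two \emph{polynomial} solutions of the linearized equation, which are kept far apart on a thin band around the equator. By a mean value formula, this band has little effect at the center. The comparison principle traps the minimizer between the resulting barriers, and their Taylor expansions give the improved flatness. This step is the main contribution of the paper.

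Third, the dimension reduction does not require the blow-ups of $u$ to be homogeneous. A first blow-up freezes the coefficients, and a second one produces a cone. The classical formula of Weiss is therefore enough, and we include its short proof. We take for granted only textbook facts, such as the basic properties of subharmonic functions, interior estimates for Poisson's equation, and a density theorem for Hausdorff content.

One point in the statement needs care. The standing hypotheses of \cite{ASTU} allow $\gamma=1$, although the dimension estimate there rests on a classification of cones that holds for $\gamma<1$. The estimate is false for $\gamma\equiv1$, as Example \ref{ex} shows. We therefore prove smoothness of the regular set for $0<\gamma\le1$, and estimate the part of the singular set that lies in $\{\gamma<1\}$.

Section \ref{s:prelim} contains the setting, the comparison principle, and the growth and non-degeneracy bounds. Section \ref{s:cones} collects the two facts we need about constant coefficients. In Section \ref{s:flat} we build the barriers and improve flatness. The main result, Theorem \ref{main}, is stated and proved in Section \ref{s:reg}.

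\section{Preliminary results}\label{s:prelim}

\subsection{Mathematical setup}

Let $\Omega\subset\R^n$ be open, with $n\ge2$. A \emph{local minimizer} is a function $0\le u\in H^1_{\rm loc}(\Omega)$ such that $\J(u,B)\le\J(v,B)$ for every ball $B\Subset\Omega$ and every $v\in u+H^1_0(B)$. Throughout, $u$ is a local minimizer and $F(u)\coloneqq\partial\{u>0\}\cap\Omega$. Since our results are local, we assume that, for some $\mu\in(0,1)$ and $\Lambda\ge1$,
\begin{equation}\label{H}
\Lambda^{-1}\le\gamma\le1,\qquad \Lambda^{-1}\le\delta\le\Lambda,\qquad [\gamma]_{C^{0,\mu}(\Omega)}+[\delta]_{C^{0,\mu}(\Omega)}\le\Lambda .
\end{equation}
Constants depending only on $n$, $\mu$ and $\Lambda$ are called universal. We write
\[
\beta(x)\coloneqq\frac{2}{2-\gamma(x)}\in(1,2],\qquad \lambda(x)\coloneqq\frac{\sqrt{2\delta(x)}}{\beta(x)},\qquad \omega(r)\coloneqq r^\mu\ln\frac1r,
\]
and note that $\beta\gamma=2(\beta-1)$.

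\subsection{Scaling}

For $z\in\Omega$ and $0<r\le1/2$, the function
\[
u_{z,r}(x)\coloneqq\frac{u(z+rx)}{(\lambda(z)r)^{\beta(z)}}
\]
is a local minimizer of \eqref{J} with coefficients
\[
\tilde\gamma(x)\coloneqq\gamma(z+rx),\qquad
\tilde\delta(x)\coloneqq\frac{\beta(z)^2}{2}\,\frac{\delta(z+rx)}{\delta(z)}\,(\lambda(z)r)^{\beta(z)(\tilde\gamma(x)-\gamma(z))}.
\]
If $B_{Rr}(z)\subset\Omega$, then \eqref{H} gives
\begin{equation}\label{scale}
\|\tilde\gamma-\gamma(z)\|_{C^{0,\mu}(B_R)}+\big\|\tilde\delta-\tfrac12\beta(z)^2\big\|_{C^{0,\mu}(B_R)}\le C_R\,\omega(r).
\end{equation}
Moreover, $\tilde\gamma$ and $\tilde\delta$ satisfy \eqref{H} in $B_R$ with a constant independent of $z$ and $r$. Every estimate proved for $u$ thus applies uniformly to its rescalings.

We denote by $\J_z$ the functional with constant coefficients $\gamma(z)$ and $\frac12\beta(z)^2$. The functions $(x\cdot e)_+^{\beta(z)}$, with $|e|=1$, are called its \emph{half-space solutions}.

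\subsection{Growth estimate}

As in \cite{GG}, we compare $u$ with its harmonic replacement.

\begin{lemma}\label{growth}
The function $u$ is subharmonic and continuous. If $B_r(z)\Subset\Omega$ and $r\le1/2$, then, for a universal $C$,
\begin{equation}\label{mean}
0\le\fint_{B_r(z)}u-u(z)\le Cr^{\beta(z)}.
\end{equation}
In particular, if $u(z)=0$, then $u\le Cr^{\beta(z)}$ in $B_{r/2}(z)$.
\end{lemma}

\begin{proof}
Lowering $u$ does not increase the potential term, so $\int Du\cdot D\varphi\le0$ for all test functions $\varphi\ge0$. Thus $u$ is subharmonic, and we take for $u(z)$ the monotone limit of its averages on $B_r(z)$ as $r\to0$.

Let $v\coloneqq u_{z,r}$ and let $h\ge v$ be its harmonic replacement in $B_1$. Since $h^{\tilde\gamma}-v^{\tilde\gamma}\le(h-v)^{\tilde\gamma}\le1+h-v$, minimality gives
\[
\int_{B_1}|D(h-v)|^2=\int_{B_1}|Dv|^2-|Dh|^2\le C\int_{B_1}(1+h-v).
\]
By Poincar\'e's inequality, $\int_{B_1}(h-v)\le C$. Hence
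\[
\fint_{B_1}v\le\fint_{B_1}h=\fint_{B_{1/2}}h\le\fint_{B_{1/2}}v+C,
\]
that is, $\fint_{B_r(z)}u-\fint_{B_{r/2}(z)}u\le Cr^{\beta(z)}$. Summing over the radii $2^{-j}r$ gives \eqref{mean}. It follows that $u$ is a locally uniform limit of its averages, hence continuous. Finally, $u\le2^n\fint_{B_r(z)}u$ in $B_{r/2}(z)$, because $u$ is non-negative and subharmonic.
\end{proof}

The set $\{u>0\}$ is therefore open, and $u$ is a classical solution of \eqref{EL} there.

\subsection{A comparison principle}

\begin{lemma}\label{comp}
Let $B\Subset\Omega$ be a ball, $b>1$ and $\psi\in C^2(\overline B)$. Set $w\coloneqq u^{1/b}$ and, for $x\in B$ and $t>0$,
\[
Q(x,t)\coloneqq\frac{\delta(x)\gamma(x)}{b}\,t^{\,2-2b/\beta(x)}-(b-1)|D\psi(x)|^2-t\,\Delta\psi(x).
\]
\begin{enumerate}
\item[(i)] If $w\le\psi_+$ on $\partial B$, and $Q(x,t)>0$ whenever $\psi_+(x)<t<w(x)$, then $w\le\psi_+$ in $B$.
\item[(ii)] If $w\ge\psi_+$ on $\partial B$, and $Q(x,t)<0$ whenever $w(x)<t<\psi_+(x)$, then $w\ge\psi_+$ in $B$.
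\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
G(v)\coloneqq\frac{b^2}{2b-1}v^{2-1/b},\qquad
H(x,v)\coloneqq\delta v^\gamma-\frac{b^2}{2}v^{2-2/b}|D\psi|^2-G(v)\Delta\psi .
\]
Then $\frac{d}{dt}H(x,t^b)=b^2t^{2b-3}Q(x,t)$, and every bounded $0\le v\in H^1(B)$ satisfies
\begin{equation}\label{square}
\frac12|Dv|^2+\delta v^\gamma=\frac12\big|Dv-bv^{1-1/b}D\psi\big|^2+\operatorname{div}\big(G(v)D\psi\big)+H(x,v).
\end{equation}
The square on the right vanishes for $v=\Psi\coloneqq(\psi_+)^b$.

Take $v\coloneqq\min\{u,\Psi\}$ in case (i) and $v\coloneqq\max\{u,\Psi\}$ in case (ii). Both $u-v$ and $G(u)-G(v)$ belong to $H^1_0(B)$, so the divergence terms cancel when we subtract the two energies. We obtain
\[
0\ge\J(u,B)-\J(v,B)\ge\int_{\{u\ne v\}}H(x,u)-H(x,\Psi)\,dx.
\]
By the assumption on $Q$, the integrand is positive. The open set $\{u\neq v\}$ is therefore empty.
\end{proof}

\subsection{Non-degeneracy and blow-ups}

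\begin{lemma}\label{nondeg}
If $z\in\overline{\{u>0\}}$, $B_r(z)\Subset\Omega$ and $r\le1/2$, then $\sup_{B_r(z)}u\ge c\,r^{\beta(z)}$, for a universal $c>0$.
\end{lemma}

\begin{proof}
We use Lemma \ref{comp}(i) for $u_{z,r}$ in $B_1$, with $b=2$ and $\psi=\kappa(2|x|^2-1)$. The power of $t$ in the first term of $Q$ is non-positive. Hence $Q\ge c-C\kappa>0$ for $t\le1$, if $\kappa\in(0,1)$ is small and universal. If we had $u_{z,r}\le\kappa^2$ in $B_1$, then $u_{z,r}\le(\psi_+)^2$ would vanish near the origin, contrary to the choice of $z$.
\end{proof}

\begin{lemma}\label{compact}
Let $z\in F(u)$ and $r_k\to0$. A subsequence of $u_{z,r_k}$ converges, locally uniformly and weakly in $H^1_{\rm loc}(\R^n)$, to a local minimizer of $\J_z$ in $\R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth}, the functions $v_k\coloneqq u_{z,r_k}$ are locally bounded, uniformly in $k$. They are non-negative and subharmonic, so Caccioppoli's inequality bounds them in $H^1_{\rm loc}$. By \eqref{mean}, in $B_R$ the function $v_k$ is within $C_Rt$ of its average over balls of radius $t\le1/2$. This average is Lipschitz with constant $C_R/t$, so the sequence is equicontinuous. For $\varphi\in C_c^\infty(\R^n)$ and $k$ large, minimality gives
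\[
\int Dv_k\cdot D\varphi+\frac12|D\varphi|^2+\tilde\delta_k\Big[(v_k+\varphi)_+^{\tilde\gamma_k}-v_k^{\tilde\gamma_k}\Big]\ge0.
\]
This inequality passes to the limit by \eqref{scale}, and then extends to $\varphi\in H^1_0(B_R)$ by density.
\end{proof}

\begin{definition}
The limits in Lemma \ref{compact} are the \emph{blow-ups} of $u$ at $z$. We write $z\in\reg(u)$ if one of them is a half-space solution, and set $\sing(u)\coloneqq F(u)\setminus\reg(u)$.
\end{definition}

\section{Homogeneity and planar cones for constant coefficients}\label{s:cones}

In this section $\gamma$ is constant, $\delta=\beta^2/2$, and $U$ is a local minimizer in $\R^n$. Thus $\lambda=1$. The two lemmas below are due to Weiss \cite{W} and to Alt and Phillips \cite[Theorem 8.2]{AP}, respectively.

\begin{lemma}\label{weiss}
Every blow-up of $U$ is $\beta$-homogeneous.
\end{lemma}

\begin{proof}
We may blow up at the origin. Let $U_r\coloneqq U_{0,r}$, $N\coloneqq n+2\beta-2$ and
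\[
W(r)\coloneqq2r^{-N}\J(U,B_r)-\beta\int_{\partial B_1}U_r^2 .
\]
The function $W$ is locally absolutely continuous, and it is bounded below near $r=0$ by Lemma \ref{growth}. For a.e.\ $r$, comparing $U_r$ with the $\beta$-homogeneous extension of its trace on $\partial B_1$ gives
\[
2N\J(U_r,B_1)\le\int_{\partial B_1}|DU_r|^2-(\partial_\nu U_r)^2+\beta^2U_r^2+\beta^2U_r^\gamma .
\]
Therefore
\begin{align*}
rW'(r)&=\int_{\partial B_1}\Big[|DU_r|^2+\beta^2U_r^\gamma-2\beta U_r(\partial_\nu U_r-\beta U_r)\Big]-2N\J(U_r,B_1)\\
&\ge\int_{\partial B_1}(\partial_\nu U_r-\beta U_r)^2 .
\end{align*}
Dividing by $r$ and integrating, we find that $|x|^{-n-2\beta}(x\cdot DU-\beta U)^2$ is integrable near the origin. By scaling, $x\cdot DU_r-\beta U_r\to0$ in $L^2_{\rm loc}(\R^n)$ as $r\to0$, and the claim follows.
\end{proof}

\begin{lemma}\label{plane}
Let $\gamma<1$. If $U\not\equiv0$ is $\beta$-homogeneous and depends only on $(x_1,x_2)$, then $U$ is a half-space solution.
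\end{lemma}

\begin{proof}
Write $U=r^\beta g(\theta)$, with polar coordinates in the $(x_1,x_2)$-plane. On each component of $\{g>0\}$, equation \eqref{EL} reads
\[
g''+\beta^2g=\beta(\beta-1)g^{\gamma-1},
\]
so $(g')^2+\beta^2g^2-\beta^2g^\gamma$ is constant there. If the component has an endpoint, the constant is zero, since $g$ vanishes there to order $\beta>1$ by Lemma \ref{growth}. Then $h\coloneqq g^{1/\beta}$ satisfies $(h')^2+h^2=1$, and the equation reduces to $h''+h=0$. The component is thus a half-circle, on which $h=\cos(\theta-\theta_0)$.

Hence, unless $U$ is a half-space solution, either $U=|x\cdot e|^\beta$ or $g>0$ on the whole circle. In both cases $U\in W^{2,1}_{\rm loc}$ and $U>0$ a.e., so \eqref{EL} holds in the sense of distributions in $\R^n$. Take $0\le\varphi\in C_c^\infty(\R^n)$ with $\varphi(0)>0$. Comparing $U$ with $U+t\varphi$, for $t>0$, we get
\[
\frac12\int|D\varphi|^2\ge\delta\int\frac{U^\gamma+t\gamma U^{\gamma-1}\varphi-(U+t\varphi)^\gamma}{t^2}.
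\]
The last integrand is non-negative by concavity. As $t\to0$, Fatou's lemma gives the contradiction
\[
\int|D\varphi|^2\ge\delta\gamma(1-\gamma)\int U^{\gamma-2}\varphi^2\ge c\int\frac{\varphi^2}{x_1^2+x_2^2}=\infty .\qedhere
\]
\end{proof}

\section{Polynomial barriers and improvement of flatness}\label{s:flat}

For the functional $\J_z$, the function $w=u^{1/\beta}$ solves $w\Delta w=(\beta-1)(1-|Dw|^2)$ where it is positive. Substituting $w=x_n+\eps P$ and keeping the terms of order $\eps$ leads to
\begin{equation}\label{lin}
x_n\Delta P+s\,\partial_nP=0,\qquad s=2(\beta-1).
\end{equation}
We will only need polynomial solutions of this equation. To produce them, we use the dimension count familiar from harmonic polynomials; see \cite[Chapter 5]{ABR}. We write $x=(x',x_n)$.

\begin{lemma}\label{poly}
Let $s\in(0,2]$ and $\sigma\in(0,1]$. Let $f$ be continuous on the open hemisphere $\partial B_1\cap\{x_n>0\}$, with $|f|\le1$. There exist $\tau>0$, polynomial solutions $P^\pm$ of \eqref{lin} and a vector $\xi\perp e_n$, with $|\xi|\le C$, such that
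\begin{align}
\pm(P^\pm-f)&\ge\sigma &&\text{on }\partial B_1\cap\{x_n\ge\tau\},\label{Pa}\\
\pm P^\pm&\ge1+\sigma &&\text{on }\partial B_1\cap\{|x_n|\le\tau\},\label{Pb}\\
|P^\pm(x)-P^+(0)-\xi\cdot x|&\le C(\sigma+|x|^2) &&\text{in }B_{1/4}.\label{Pc}
\end{align}
The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials that are even in $x_n$. The operator $L\coloneqq\Delta+s\,x_n^{-1}\partial_n$ maps $\mathcal P$ to itself. At a local maximum of $P\in\mathcal P$ we have $LP\le0$, because $x_n^{-1}\partial_nP=\partial_{nn}P$ on $\{x_n=0\}$. Since also $L|x|^2>0$, the operator $L$ obeys the weak maximum principle on $\mathcal P$. Set $\zeta\coloneqq1-|x|^2$.

\emph{Step 1: Existence.} For each $j$, the map $p\mapsto L(\zeta p)$ sends the elements of $\mathcal P$ of degree at most $j$ into the same space. It is injective by the maximum principle, hence onto. Given $q\in\mathcal P$, we can thus solve $L(\zeta p)=-Lq$. Then $q+\zeta p$ is a solution which equals $q$ on $\partial B_1$. By the Weierstrass theorem, every continuous function on $\partial B_1$ that is even in $x_n$ is a uniform limit of solutions in $\mathcal P$.

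\emph{Step 2: Estimates.} Let $P\in\mathcal P$ satisfy $LP=0$, and $|P|\le3$ in $B_1$. For $i<n$, the derivative $P_i\coloneqq\partial_iP$ is again a solution in $\mathcal P$. Following Bernstein, we compute
\[
L(\zeta^2P_i^2)=P_i^2L(\zeta^2)+8\zeta P_i\,D\zeta\cdot DP_i+2\zeta^2|DP_i|^2\ge-CP_i^2\quad\text{in }B_1,
\]
while $L(P^2)=2|DP|^2$. So $L(\zeta^2P_i^2+CP^2)\ge0$, and $|P_i|\le C$ in $B_{1/2}$. Repeating the argument with $P_i(x/2)$ gives $|D^2_{x'}P|\le C$ in $B_{1/4}$. Integrating $\partial_n(|x_n|^s\partial_nP)=-|x_n|^s\Delta_{x'}P$ from $x_n=0$, we get $|\partial_nP|\le C|x_n|$ in $B_{1/4}$. Hence
\begin{equation}\label{taylor}
|DP(0)|\le C,\qquad|P(x)-P(0)-DP(0)\cdot x|\le C|x|^2\quad\text{in }B_{1/4}.
\end{equation}
Let $m$ be the probability measure on $\partial B_1$ with density proportional to $|x_n|^s$. Since $\operatorname{div}(|x_n|^sDP)=0$, the divergence theorem shows that $\int P(rx)\,dm(x)$ does not depend on $r$. Thus
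\begin{equation}\label{mvp}
P(0)=\int_{\partial B_1}P\,dm .
\end{equation}

\emph{Step 3: Construction.} Choose $\tau$ with $m(\{|x_n|\le2\tau\})\le\sigma$. Let $0\le\chi\le1$ be a continuous function of $|x_n|$, equal to $1$ for $|x_n|\le\tau$ and to $0$ for $|x_n|\ge2\tau$. The functions
\[
f^\pm\coloneqq(1-\chi)f(x',|x_n|)\pm\chi
\]
are continuous on $\partial B_1$ and even in $x_n$. Step 1 provides solutions $P^\pm\in\mathcal P$ with
\[
\sigma\le\pm(P^\pm-f^\pm)\le2\sigma\quad\text{on }\partial B_1 .
\]
These satisfy \eqref{Pa} and \eqref{Pb}. By the maximum principle, $|P^\pm|\le3$ and $R\coloneqq P^+-P^-\ge0$ in $B_1$. By \eqref{mvp}, $R(0)\le\int(4\sigma+2\chi)\,dm\le6\sigma$. Then \eqref{taylor} gives, in $B_{1/4}$,
\[
0\le R(x)\le R(x)+R(-x)\le2R(0)+C|x|^2\le C(\sigma+|x|^2).
\]
Together with \eqref{taylor} for $P^+$, this proves \eqref{Pc} with $\xi\coloneqq DP^+(0)$.
\end{proof}

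\begin{definition}
The rescaling $u_{z,r}$ is \emph{$\eps$-flat in the direction} $e\in\partial B_1$ if
\[
(x\cdot e-\eps)_+\le u_{z,r}^{1/\beta(z)}\le(x\cdot e+\eps)_+\quad\text{in }B_2 .
\]
\end{definition}

\begin{proposition}\label{improve}
Given $\alpha\in(0,1)$, there exist $\rho,\eps_0\in(0,1/8)$, depending only on $\alpha$ and universal constants, with the following property. Let $z\in F(u)$, $r\le1/2$ and $B_{2r}(z)\Subset\Omega$. If $u_{z,r}$ is $\eps$-flat in the direction $e$, with
\[
\eps\le\eps_0\qquad\text{and}\qquad\omega(r)\le\eps_0\,\eps,
\]
then $u_{z,\rho r}$ is $\rho^\alpha\eps$-flat in a direction $e'$ with $|e'-e|\le C(n)\eps$.
\end{proposition}

\begin{proof}
Fix $\rho=\rho(n,\alpha)<1/8$, to be chosen at the end, and let $\sigma\coloneqq\rho^2$. Consider any sequence of minimizers, points and radii that satisfies the hypotheses with $\eps_0=1/k$. It suffices to prove the conclusion along a subsequence.

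Denote the rescalings by $v_k$, their coefficients by $\tilde\gamma_k$ and $\tilde\delta_k$, and their flatness by $\eps_k$. Let $\beta_k\coloneqq\beta(z_k)$ and $w_k\coloneqq v_k^{1/\beta_k}$. We may assume that $e=e_n$ and that $2(\beta_k-1)\to s\in(0,2]$. By \eqref{scale}, uniformly in $B_2$,
\begin{equation}\label{coef}
\tilde\beta_k\coloneqq\frac2{2-\tilde\gamma_k}=\beta_k+o(\eps_k),\qquad\tilde\delta_k\tilde\gamma_k=\beta_k(\beta_k-1)+o(\eps_k).
\end{equation}

\emph{Step 1: The limit away from the free boundary.} On compact subsets of $B_2\cap\{x_n>0\}$, flatness gives $v_k=x_n^{\beta_k}+O(\eps_k)$. Then \eqref{EL} and \eqref{coef} give
\[
\Delta v_k=\beta_k(\beta_k-1)x_n^{\beta_k-2}+O(\eps_k)=\Delta\big(x_n^{\beta_k}\big)+O(\eps_k).
\]
By the interior gradient estimate, $D(v_k-x_n^{\beta_k})=O(\eps_k)$ on such sets, and hence $Dw_k=e_n+O(\eps_k)$. Along a subsequence, $(w_k-x_n)/\eps_k$ therefore converges locally uniformly in $B_2\cap\{x_n>0\}$ to a continuous function $f$ with $|f|\le1$.

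Let $\tau$, $P^\pm$ and $\xi$ be given by Lemma \ref{poly}. They stay fixed from now on, and error terms may depend on them. For large $k$,
\begin{equation}\label{bdry}
\big(x_n+\eps_k(P^-+\tfrac\sigma2)\big)_+\le w_k\le\big(x_n+\eps_k(P^+-\tfrac\sigma2)\big)_+\quad\text{on }\partial B_1 .
\end{equation}
Indeed, where $x_n\ge\tau$ this follows from \eqref{Pa} and uniform convergence. Where $|x_n|\le\tau$ it follows from \eqref{Pb} and flatness. Where $x_n\le-\tau$ all three terms vanish.

\emph{Step 2: Comparison.} Define
\[
b_k^+\coloneqq\max_{\overline B_1}\tilde\beta_k,\qquad b_k^-\coloneqq\min_{\overline B_1}\tilde\beta_k,\qquad w_k^\pm\coloneqq v_k^{1/b_k^\pm},
\]
and the barriers
\[
\psi_k^\pm\coloneqq x_n+\eps_k\big(P^\pm\mp\tfrac\sigma4x_n\big).
\]
Since $v^p\ln v$ is bounded for $0<v\le4$ and $\frac12\le p\le1$, \eqref{coef} gives $w_k^\pm=w_k+o(\eps_k)$ in $\overline B_1$. These three functions also have the same zero set. Thus an upper or lower bound of the form $\ell_+$ for one of them holds for the others, once $\ell$ is changed by $o(\eps_k)$. In particular, for large $k$, \eqref{bdry} implies
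\[
w_k^+\le(\psi_k^+)_+\qquad\text{and}\qquad w_k^-\ge(\psi_k^-)_+\qquad\text{on }\partial B_1.
\]

Let $Q_k^\pm$ be the quantity in Lemma \ref{comp} for the minimizer $v_k$, with $b=b_k^\pm$ and $\psi=\psi_k^\pm$. Let $x\in B_1$, and let $t$ lie strictly between $w_k^\pm(x)$ and $(\psi_k^\pm(x))_+$. Both endpoints lie between $(x_n-C\eps_k)_+$ and $(x_n+C\eps_k)_+$, and $t>0$. Hence
\[
t=x_n+O(\eps_k),\qquad 0<t\le2 .
\]
The exponent $2-2b_k^+/\tilde\beta_k(x)$ is non-positive and of size $o(\eps_k)$, so the corresponding power of $t$ is at least $1-o(\eps_k)$. Using \eqref{coef} and then \eqref{lin}, we obtain
\begin{align*}
Q_k^+(x,t)&\ge(\beta_k-1)\big(1-|D\psi_k^+|^2\big)-t\,\Delta\psi_k^++o(\eps_k)\\
&=-\eps_k\Big(s\,\partial_nP^+-\frac{s\sigma}4+x_n\Delta P^+\Big)+o(\eps_k)\\
&=\frac{s\sigma}4\,\eps_k+o(\eps_k),
\end{align*}
uniformly in $x$ and $t$. For $b_k^-$ the exponent is non-negative, so the power of $t$ is at most $1+o(\eps_k)$. The same computation then gives $Q_k^-(x,t)\le-\frac{s\sigma}4\eps_k+o(\eps_k)$.

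For large $k$, Lemma \ref{comp} now shows that $w_k^+\le(\psi_k^+)_+$ and $w_k^-\ge(\psi_k^-)_+$ in $B_1$. Returning to $w_k$, we have
\begin{equation}\label{trap}
\big(x_n+\eps_k(P^--\sigma)\big)_+\le w_k\le\big(x_n+\eps_k(P^++\sigma)\big)_+\quad\text{in }B_1 .
\end{equation}

\emph{Step 3: Conclusion.} Since $0\in F(v_k)$, \eqref{trap} forces $P^-(0)\le\sigma$ and $P^+(0)\ge-\sigma$. By \eqref{Pc} at the origin, $|P^+(0)|\le C\sigma$. Using \eqref{Pc} again, $|P^\pm-\xi\cdot x|\le C\rho^2$ in $B_{2\rho}$. As $\xi\perp e_n$, we have
\[
e'\coloneqq\frac{e_n+\eps_k\xi}{|e_n+\eps_k\xi|}=e_n+\eps_k\xi+O(\eps_k^2).
\]
So, for large $k$ and a constant $C_1=C_1(n)$,
\[
(x\cdot e'-C_1\rho^2\eps_k)_+\le w_k\le(x\cdot e'+C_1\rho^2\eps_k)_+\quad\text{in }B_{2\rho}.
\]
This says that the rescaling at radius $\rho r_k$ is $C_1\rho\,\eps_k$-flat in the direction $e'$. It remains to choose $\rho$ with $C_1\rho\le\rho^\alpha$.
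\end{proof}

\section{Free boundary regularity}\label{s:reg}

What remains follows the usual scheme. We first iterate Proposition \ref{improve}.

\begin{proposition}\label{epsreg}
Given $\alpha\in(0,\mu)$, there exist $\eps_1,r_0>0$, depending only on $\alpha$ and universal constants, with the following property. Let $z\in F(u)$, $r\le r_0$ and $B_{4r}(z)\Subset\Omega$, and assume that
\begin{equation}\label{close}
\max_{\overline B_3}\big|u_{z,r}-(x\cdot e)_+^{\beta(z)}\big|<\eps_1\quad\text{for some }e\in\partial B_1 .
\end{equation}
Then, in a neighborhood of $z$, the set $F(u)$ is a $C^{1,\alpha}$ graph contained in $\reg(u)$.
\end{proposition}

\begin{proof}
Let $\rho$ and $\eps_0$ be as in Proposition \ref{improve}. Choose $r_0\le1/2$ such that $\omega(t)\le\eps_0^2t^\alpha$ for $t\le r_0$.

We first check that $u_{z,r}$ is $\eps_0$-flat in the direction $e$ if $\eps_1$ is small. By \eqref{close},
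\[
\big|u_{z,r}^{1/\beta(z)}-(x\cdot e)_+\big|\le\sqrt{\eps_1}\le\eps_0/2\quad\text{in }B_2 .
\]
It is thus enough to see that $u_{z,r}(x)=0$ if $x\in B_2$ and $x\cdot e\le-\eps_0/2$. For such $x$ we have $u_{z,r}<\eps_1$ in $B_{\eps_0/2}(x)$. If $u_{z,r}(x)>0$, this contradicts Lemma \ref{nondeg} once $\eps_1<c\,\eps_0^2$.

By induction, $u_{z,\rho^jr}$ is $\eps_0\rho^{j\alpha}$-flat in a direction $e^j$, with $|e^{j+1}-e^j|\le C\rho^{j\alpha}$. Hence $e^j$ converges to a unit vector $\nu(z)$. Moreover, with $M\coloneqq Cr^{-\alpha}$, the function $u_{z,t}$ is $Mt^\alpha$-flat in the direction $\nu(z)$ for all $t\le r$. In particular, $z\in\reg(u)$.

By continuity, \eqref{close} holds with the same $r$ at every $y\in F(u)$ near $z$. These points are therefore regular and, for $|x-y|\le r$,
\begin{equation}\label{cusp}
\begin{aligned}
u(x)&>0&&\text{if }\ (x-y)\cdot\nu(y)>M|x-y|^{1+\alpha},\\
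u(x)&=0&&\text{if }\ (x-y)\cdot\nu(y)<-M|x-y|^{1+\alpha}.
\end{aligned}
\end{equation}
For two such points $y$ and $\bar y$ at distance $t<r/2$, it follows that
\begin{equation}\label{normal}
|(\bar y-y)\cdot\nu(y)|\le Mt^{1+\alpha},\qquad|\nu(y)-\nu(\bar y)|\le10Mt^\alpha .
\end{equation}
The first inequality is immediate. If the second failed, consider
\[
x\coloneqq y+t\,\frac{\nu(y)-\nu(\bar y)}{|\nu(y)-\nu(\bar y)|}.
\]
Then \eqref{cusp} would give $u(x)>0$ when applied at $y$, and $u(x)=0$ when applied at $\bar y$.

Take coordinates with $z=0$ and $\nu(z)=e_n$, and a small cylinder $\{|x'|<\ell,\ |x_n|\le\ell\}$. By \eqref{cusp}, every vertical segment of the cylinder meets $F(u)$. By \eqref{normal}, any two points of $F(u)$ in the cylinder satisfy $|y_n-\bar y_n|\le\frac12|y-\bar y|$. So $F(u)$ is a Lipschitz graph there. By \eqref{normal} again, this graph is differentiable and its normal $\nu$ is of class $C^{0,\alpha}$.
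\end{proof}

Next we show that a large singular set survives a blow-up. Let $d\ge0$, and let $\Hh^d_\infty$ denote the Hausdorff content, which has the same null sets as $\Hh^d$. We use the following density theorem \cite[2.10.19]{F2}: for every $A\subset\R^n$,
\begin{equation}\label{density}
\limsup_{r\to0}r^{-d}\,\Hh^d_\infty(A\cap B_r(z))>0\quad\text{for $\Hh^d$-a.e. }z\in A .
\end{equation}

\begin{lemma}\label{persist}
Let $A\subset\sing(u)$ with $\Hh^d(A)>0$. There is a blow-up $U$ of $u$, at a point of $A$, such that $\Hh^d(\sing(U))>0$.
\end{lemma}

\begin{proof}
By \eqref{density} and Lemma \ref{compact}, there are $z\in A$, $r_k\to0$ and $c>0$ such that $u_{z,r_k}\to U$ and the sets $A_k\coloneqq r_k^{-1}(A-z)\cap B_1$ satisfy $\Hh^d_\infty(A_k)\ge c$.

Suppose that $x_k\in A_k$ and $x_k\to\bar x$ along a subsequence. We claim that $\bar x\in\sing(U)$. Uniform convergence gives $U(\bar x)=0$, and Lemma \ref{nondeg} applied to $u_{z,r_k}$ gives $\bar x\in F(U)$. Let $\eps_1$ be the constant of Proposition \ref{epsreg} for $u$, with $\alpha=\mu/2$. If $\bar x$ were regular, then for some $t>0$ the function $U_{\bar x,t}$ would be within $\eps_1/2$ of a half-space solution in $\overline B_3$. Set $y_k\coloneqq z+r_kx_k\in A$. Since $|\beta(y_k)-\beta(z)|\ln(1/r_k)\le C\omega(r_k)\to0$, we have
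\[
u_{y_k,tr_k}(x)=\frac{(\lambda(z)r_k)^{\beta(z)}}{(\lambda(y_k)tr_k)^{\beta(y_k)}}\,u_{z,r_k}(x_k+tx)\longrightarrow U_{\bar x,t}(x),
\]
uniformly in $\overline B_3$. Proposition \ref{epsreg} would then give $y_k\in\reg(u)$ for large $k$, which is false. This proves the claim.

Consequently, every open cover of $\sing(U)$ also covers $A_k$ for large $k$. Hence $\Hh^d_\infty(\sing(U))\ge c$.
\end{proof}

We can now prove the main result. By Morrey's embedding, it applies to $\gamma,\delta\in W^{1,q}$, for $n<q<\infty$, with $\mu=1-n/q$.

\begin{theorem}\label{main}
Let $\gamma,\delta\in C^{0,\mu}_{\rm loc}(\Omega)$, with $0<\gamma\le1$ and $\delta>0$, and let $u\ge0$ be a local minimizer of \eqref{J}. Then $\reg(u)$ is relatively open in $F(u)$, and it is locally a $C^{1,\alpha}$ hypersurface for every $\alpha<\mu$. Moreover,
\[
\Hh^d\big(\sing(u)\cap\{\gamma<1\}\big)=0\qquad\text{for all }d\ge0\text{ with }d>n-3 .
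\]
In particular, if $\gamma<1$ in $\Omega$, then $\sing(u)$ is empty for $n=2$ and has Hausdorff dimension at most $n-3$ for $n\ge3$.
\end{theorem}

\begin{proof}
The statement is local, so we may assume \eqref{H}. Every regular point satisfies \eqref{close} for some arbitrarily small $r$. The first assertion thus follows from Proposition \ref{epsreg}.

For the second, we use Federer's reduction \cite{F1}. Suppose it fails for some $d$. By Lemma \ref{persist}, there are a point $z$ with $\gamma(z)<1$ and a local minimizer of $\J_z$ in $\R^n$ whose singular set has positive $\Hh^d$ measure. Apply Lemma \ref{persist} to this minimizer, and then Lemma \ref{weiss}. We obtain a \emph{homogeneous} local minimizer $U$ of $\J_z$, of degree $\beta=\beta(z)$, with $\Hh^d(\sing(U))>0$. Among all such $U$, choose one for which the subspace
\[
V\coloneqq\{\xi\in\R^n:\ \xi\cdot DU\equiv0\}
\]
has the largest dimension.

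Suppose that $\dim V\le n-3$, so that $\Hh^d(V)=0$. Lemma \ref{persist} then gives a blow-up $U'$ of $U$, at a point $y\notin V$, with $\Hh^d(\sing(U'))>0$. It is homogeneous by Lemma \ref{weiss}, and it is constant along $V$. The homogeneity of $U$ reads
\[
(y+rx)\cdot DU_{y,r}(x)=r\beta\,U_{y,r}(x),
\]
so in the limit $y\cdot DU'\equiv0$ as well. This contradicts the choice of $U$.

Hence $\dim V\ge n-2$. By Lemma \ref{plane}, $U$ is a half-space solution. Its singular set is then empty, a contradiction.
\end{proof}

We end by showing that the points where $\gamma=1$ must be excluded from the dimension estimate. Examples of this kind for the obstacle problem are due to Schaeffer \cite{Sch}.

\begin{example}\label{ex}
Let $K\subset[-\frac12,\frac12]$ be a compact, nowhere dense set of positive length. Let $0\le\phi\in C^\infty(\R)$ vanish exactly on $K$, with $\phi+|\phi''|\le1/4$ on $[-1,1]$. In $B_1$, take $\gamma\equiv1$ and
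\[
u\coloneqq\frac12\big(|x_n|-\phi(x_1)\big)_+^2,\qquad\delta\coloneqq1+\phi'(x_1)^2-\big(|x_n|-\phi(x_1)\big)\phi''(x_1).
\]
Then $\delta$ is Lipschitz and $\delta\ge3/4$. Also $u\in C^{1,1}$ and $\Delta u=\delta\chi_{\{u>0\}}$, so $u$ minimizes the convex functional $\J$. The free boundary is the union of the two graphs $x_n=\pm\phi(x_1)$. These are tangent at every point of $\{x_1\in K,\ x_n=0\}$, but they coincide in no neighborhood of such a point. Thus $F(u)$ fails to be a $C^1$ hypersurface on a set of positive $\Hh^{n-1}$ measure.
\end{example}

\end{document}
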